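\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sC}{{\it C*}-}
\newcommand{\wa}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\ud}{{\mathbb U(d)}}
\newcommand{\sud}{{\mathbb{SU}(d)}}
\newcommand{\mA}{\mathcal A}
\newcommand{\mK}{\mathcal K}
\newcommand{\mO}{\mathcal O}
\newcommand{\mT}{\mathcal T}
\newcommand{\mV}{\mathcal V}
\newcommand{\ul}{\underline}
\newcommand{\sym}{{\bf sym}}
\newcommand{\rhors}{\rho^r,\rho^s}
\newcommand{\hrs}{H^r,H^s}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Bundles of \sC categories via extreme points}
\author{Claude}
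\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Vasselli's classification of special tensor \sC categories by principal bundles. The Doplicher-Roberts duality is not assumed. The embedding of a fibre into Hilbert spaces is obtained as an extreme point of a convex set of completely positive maps, and the Stone-Weierstrass theorem then yields both the compact group and the structure group of the bundle. We also give a direct proof that symmetric tensor \sC categories with conjugates, or with enough twisted special objects, are continuous bundles.
\end{abstract}

\section{Introduction.}

By the duality of Doplicher and Roberts (\cite{DR89}), symmetric tensor \sC categories with conjugates and simple identity object are governed by compact groups. When the algebra of the identity object is $C(X)$ instead of $\bC$, the category spreads over the space $X$. Vasselli showed in \cite{Vas07} that it is then a continuous bundle, and classified the locally trivial bundles whose fibre is generated by a special object. His main theorem, \cite[Thm.3.14]{Vas07}, states that such a fibre is the dual $\wa G$ of a compact group $G\subseteq\sud$, that the bundles are labelled by $H^1(X,NG/G)$, where $NG$ is the normalizer of $G$ in $\ud$, and that the generating object is amenable, with associated \sC algebra a locally trivial bundle of fixed-point algebras of $\mO_d$.

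The hard part of this theorem concerns a single fibre: one has to find $G$, and to show that all automorphisms of $\wa G$ come from $NG$. In \cite{Vas07} these facts are drawn from \cite[Thm.4.17]{DR89}, \cite[Cor.4.9]{DR89A} and \cite[Cor.3.3]{DR87}, hence from the theory of crossed products by endomorphisms. The sequel \cite{Vas08} allows certain subgroups of $\ud$, and relies on the same results for $G\subseteq\sud$. One could appeal instead to M\"uger's simplified proof of the general duality theorem (\cite{Mue06}), which follows Deligne (\cite{Del90}). It builds a commutative algebra in a category of inductive limits, divides by a maximal ideal, and finally makes the resulting functor unitary.

Here we prove the whole theorem without these constructions. A special object carries a partial trace, and composition of arrows can be written in terms of tensor product, permutations and partial trace. Consider the unital, completely positive maps from the category into matrices that commute with permutations, partial trace and tensoring by the identity. They form a compact convex set, which contains the conditional expectation onto the permutations. An extreme point preserves tensor products, hence composition, and so it is the desired embedding. The only tools are the Krein-Milman and Stone-Weierstrass theorems, Schur-Weyl duality, and the basics of \sC algebras and fibre bundles.

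The statements proved below are those of \cite{Vas07} and, over a point, of \cite{DR89}; what we contribute is the proof. The factorization of extreme points is the classical argument for de Finetti's theorem (\cite{HS55,Sto69}); a matrix version close to ours is in \cite[\S 3]{CGS24}. We know of no earlier use of it to construct an embedding functor. The partial trace and the comparison with the permutation operators on $(\bC^d)^{\otimes n}$ go back to \cite{DR89}; see \cite{JSV96} for the general calculus of traces. Averaging matrix coefficients is the usual method of Tannaka duality, and \cite{Sch08} is a close relative of our use of it. The proof of continuity shares with Zito's work (\cite{Zit05}) the device of turning an arrow into a vector.

The paper has the following plan. In Sec.\ref{sec_so} we treat a single fibre: we construct the partial trace (Lemma \ref{lem_tr}), the embedding (Prop.\ref{prop_ex}) and the group (Thm.\ref{thm_dual}). In Sec.\ref{sec_b} we pass to bundles. We prove the continuity theorem \cite[Thm.3.9]{Vas07} (Thm.\ref{thm_cont}, which is independent of the rest) and the classification (Thm.\ref{thm_main}). Two hypotheses that are tacit in \cite{Vas07} are made explicit in Rem.\ref{rem_full} and Rem.\ref{rem_d1}.

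\subsection{Notation and Keywords.}

We write $(\alpha,\beta)$ for the space of arrows from $\alpha$ to $\beta$, and denote composition by juxtaposition. As usual, \sC categories have identities, and $t^*t\geq0$ for every arrow $t$. Tensor products are strict, $\iota$ is the identity object, and $\eps(\alpha,\beta)\in(\alpha\beta,\beta\alpha)$ is the unitary symmetry. A {\em functor} is always linear and preserves involution, tensor product and symmetry strictly. Functors are contractive, and injective ones are isometric.

A symmetric tensor \sC category with objects $\rho^0=\iota,\rho,\rho^2,\ldots$ is denoted by $\wa\rho$; functors between such categories send generator to generator. We write $1_r:=1_{\rho^r}$, $\eps(r,s):=\eps(\rho^r,\rho^s)$, $\eps:=\eps(1,1)$, and $\eps(p)\in(\rho^n,\rho^n)$ for the unitary associated with a permutation $p\in\bP_n$. A {\em special object} is a triple $(\rho,d,V)$, with $d\geq 1$ and $V\in(\iota,\rho^d)$, such that
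\begin{equation}\label{eq_sp}
V^*V=1_0\ ,\quad VV^*=P_d\ ,\quad (V^*\otimes1_1)(1_1\otimes V)=(-1)^{d-1}d^{-1}1_1\ ,
\end{equation}
where $P_d:=\frac1{d!}\sum_p{\rm sign}(p)\eps(p)$. In particular, $\eps(p)V={\rm sign}(p)V$.

Let $H:=\bC^d$. The category $\wa H$ has as arrows all linear maps between tensor powers of $H$, and its symmetry is denoted by $\theta$. Each $u\in\ud$ acts on $\wa H$ by $\wa u(b):=u^{\otimes s}b\,(u^*)^{\otimes r}$, $b\in(\hrs)$. For a closed group $G\subseteq\ud$, the $G$-invariant arrows $(\hrs)_G$ form a subcategory $\wa G$. If $NG$ is the normalizer of $G$ in $\ud$, then $QG:=NG/G$ acts on $\wa G$; we write $\wa q$ for the action of $q\in QG$. Schur-Weyl duality states that $(H^n,H^n)_\ud$ is spanned by the operators $\theta(p)$, $p\in\bP_n$. For $r\neq s$ we have $(\hrs)_\ud=0$, as one sees from the action of the scalars.

\section{Special objects.}\label{sec_so}

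Throughout this section, $(\rho,d,V)$ is a special object and $(\iota,\iota)=\bC$.

\subsection{The partial trace.}

For $t\in(\rho^{r+1},\rho^{s+1})$ we define
\begin{equation}\label{eq_tau}
\tau(t):=d\,(1_s\otimes V^*)(t\otimes1_{d-1})(1_r\otimes V)\ \in(\rhors)\ ,
\end{equation}
and for $t\in(\rho^n,\rho^n)$ we put $\tr(t):=\tau^n(t)\in\bC$.

\begin{lem}\label{lem_tr}
The following hold, whenever the expressions are defined.
\begin{enumerate}
\item $\tau((a\otimes1_1)t(b\otimes1_1))=a\tau(t)b$, \ $\tau(a\otimes t)=a\otimes\tau(t)$, \ $\tau(1_1)=d$, \ $\tau(\eps)=1_1$.
\item Let $p\in\bP_n$, and let $\bar p\in\bP_{n-1}$ be obtained by deleting $n$ from its cycle. Then $\tau(\eps(p))$ equals $d\,\eps(\bar p)$ if $p$ fixes $n$, and $\eps(\bar p)$ otherwise.
\item $tt'=\tau^r\big((t\otimes t')\,\eps(m,r)\big)$ for $t\in(\rhors)$, $t'\in(\rho^m,\rho^r)$.
\item $\tr(t^*t)>0$ for $t\neq0$.
\item $\tr(\eps(p)t)=\tr(t\,\eps(p))$.
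\end{enumerate}
\end{lem}

\begin{proof}
(1) Only the last identity needs a proof. By naturality of the symmetry,
\[
V\otimes1_1=\eps(1,d)(1_1\otimes V)=(1_1\otimes\eps(1,d-1))(\eps\otimes1_{d-1})(1_1\otimes V)\ .
\]
Take adjoints, compose with $1_1\otimes V$, and use $\eps(1,d-1)^*V=(-1)^{d-1}V$. This gives $(V^*\otimes1_1)(1_1\otimes V)=(-1)^{d-1}d^{-1}\tau(\eps)$, and we compare with (\ref{eq_sp}).

(2) If $p$ fixes $n$, then $\eps(p)=\eps(\bar p)\otimes1_1$. Otherwise $p=p_1\,(n-1\ \,n)\,p_2$ with $p_1,p_2\in\bP_{n-1}$, and $\bar p=p_1p_2$. In both cases (1) applies.

(3) The flip $\eps(r,r)$ is the product of the disjoint transpositions $(i\ \ r+i)$, so $\tau^r(\eps(r,r))=1_r$ by (2). Now apply (1) to $(t\otimes t')\eps(m,r)=(t\otimes1_r)\eps(r,r)(t'\otimes1_r)$.

(4) For $t\in(\rho^{r+1},\rho^s)$, put $t^V:=(t\otimes1_{d-1})(1_r\otimes V)$. Then $\tau(t^*t)=d\,(t^V)^*t^V$, and
\begin{equation}\label{eq_bend}
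(1_s\otimes V^*)(t^V\otimes1_1)=t\,\big(1_r\otimes(1_1\otimes V^*)(V\otimes1_1)\big)=(-1)^{d-1}d^{-1}t\ .
\end{equation}
So $t\neq0$ implies $t^V\neq0$. By induction we reduce to arrows with source $\iota$, for which $\tr(t^*t)=\|t\|^2$.

(5) It suffices to show that $\tr$ is invariant under conjugation by adjacent transpositions. By (1), this follows once $\tau^2$ is invariant under conjugation by the flip of the last two factors. We have
\[
\tau^2(t)=d^2(1\otimes Z^*)(t\otimes1_{2d-2})(1\otimes Z)\ ,\quad Z:=(1_1\otimes V\otimes1_{d-1})V\ .
\]
Divide the target of $V\otimes V$ into four blocks, of lengths $1,d-1,1,d-1$. Then $Z$ is $V\otimes V$ with the blocks in the order $1342$. The unitary $\eps\otimes\eps(d-1,d-1)$ changes this order into $3124$, which amounts to exchanging the two copies of $V$. Since $\eps(d,d)(V\otimes V)=V\otimes V$, this unitary fixes $Z$. Thus $(\eps\otimes1_{2d-2})Z=(1_2\otimes\eps(d-1,d-1))Z$, and the claim follows because $1\otimes\eps(d-1,d-1)$ commutes with $t\otimes1_{2d-2}$.
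\end{proof}

In $\wa H$ we denote by $\tau$ the ordinary partial trace over the last factor, and by $\Tr$ the trace. They satisfy (1), hence also (2) and (3). By (2), $\tr\eps(p)=\Tr\theta(p)$ for every $p$. So, if $b=\sum c_p\theta(p)$ and $b'=\sum c_p\eps(p)$, then $\tr(b'^*b')=\Tr(b^*b)$, and $b=0$ implies $b'=0$ by (4). We obtain a functor
\[
j:\wa\ud\to\wa\rho\ ,\quad j(\theta(p)):=\eps(p)\ ,
\]
which commutes with $\tau$, again by (2).

\subsection{The embedding functor.}

For a finite list $\ul r=(r_1,\ldots,r_n)$, let $M_\rho(\ul r)$ be the \sC algebra of matrices $(t_{ik})$ with $t_{ik}\in(\rho^{r_k},\rho^{r_i})$. In the same way we define $M_H(\ul r)$, the algebra of operators on $\bigoplus_iH^{r_i}$. Maps defined on arrows are applied to matrices entry by entry, and the trace of a matrix is the sum of the traces of its diagonal entries.

\begin{prop}\label{prop_ex}
There exists a functor $F:\wa\rho\to\wa H$.
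\end{prop}

\begin{proof}
Let $\mK$ be the convex cone of families $\phi$ of linear maps $(\rhors)\to(\hrs)$, $r,s\geq0$, such that
\begin{enumerate}
\item[(a)] $\phi(\eps(p)\,t\,\eps(p'))=\theta(p)\phi(t)\theta(p')$;
\item[(b)] $\phi(t\otimes1_1)=\phi(t)\otimes1_1$;
\item[(c)] $\phi(\tau(t))=\tau(\phi(t))$;
\item[(d)] $\phi:M_\rho(\ul r)\to M_H(\ul r)$ is positive for every $\ul r$.
\end{enumerate}
From (a) and (b) we get $\phi(1_n\otimes t)=1_n\otimes\phi(t)$. Applying (d) to the positive matrix $\left(\begin{smallmatrix}\|t\|&t^*\\ t&\|t\|\end{smallmatrix}\right)$, we get $\phi(t^*)=\phi(t)^*$ and $\|\phi(t)\|\leq\phi(1_0)\|t\|$. Hence the convex set $\mK_1:=\{\phi\in\mK:\phi(1_0)=1\}$ is compact for pointwise convergence.

{\em The set $\mK_1$ is not empty.} For $t\in(\rhors)$, define $E(t)\in(\hrs)_\ud$ by
\[
\Tr(bE(t))=\tr(j(b)t)\ ,\quad b\in(H^s,H^r)_\ud\ .
\]
Then $E(1_0)=1$, and $E(t)=0$ for $r\neq s$. For $r=s$, both sides of (a), (b), (c) are $\ud$-invariant, so we may test them against an invariant $b$. Property (a) follows from Lemma \ref{lem_tr}(5). Properties (b) and (c) follow from
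\begin{align*}
\Tr(bE(t\otimes1_1))&=\tr(j(\tau(b))t)=\Tr(\tau(b)E(t))=\Tr(b(E(t)\otimes1_1))\ ,\\
\Tr(bE(\tau(t)))&=\tr(j(b\otimes1_1)t)=\Tr((b\otimes1_1)E(t))=\Tr(b\,\tau(E(t)))\ .
\end{align*}
For (d), let $t\in M_\rho(\ul r)$ be positive. Then $E(t)$ lies in the finite-dimensional \sC algebra of matrices with $\ud$-invariant entries. For every $b$ in this algebra, (a) gives
\[
\Tr(b^*E(t)b)=\tr(j(b)^*t\,j(b))\geq0\ .
\]
Since $\Tr$ is a faithful trace, $E(t)\geq0$. Thus $E\in\mK_1$.

{\em Extreme points are functors.} By the Krein-Milman theorem, $\mK_1$ has an extreme point $F$. Fix $v\in M_\rho(\ul r)$ with $0\leq v\leq1$, and a state $\omega$ of $M_H(\ul r)$. For $t\in(\rhors)$, we regard $F(v\otimes t):=(F(v_{ik}\otimes t))$ as an element of $M_H(\ul r)\otimes(\hrs)$, and put
\[
F_v(t):=(\omega\otimes{\rm id})\,F(v\otimes t)\ .
\]
The family $F_v$ satisfies (a), (b), (c), because the operations involved act only on the factor $t$. It satisfies (d), because the tensor product of two positive matrices is positive, and $F$ and $\omega\otimes{\rm id}$ preserve positivity. So $F_v$ and $F_{1-v}$ belong to $\mK$, and their sum is $F$. By extremality,
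\[
F_v=F_v(1_0)\,F=\omega(F(v))\,F\ .
\]
As $\omega$ is arbitrary, $F(v\otimes t)=F(v)\otimes F(t)$. By linearity this holds for all $v\in M_\rho(\ul r)$, and every arrow is an entry of such a matrix. Thus $F$ preserves tensor products. By (a), (c) and Lemma \ref{lem_tr}(3), it preserves composition. We already know that it preserves identities, involution and symmetry.
\end{proof}

\subsection{The group.}

\begin{lem}\label{lem_gal}
Let $G\subseteq\ud$ be a closed group. If $u\in\ud$ fixes all the arrows of $\wa G$, then $u\in G$.
\end{lem}

\begin{proof}
The functions $u\mapsto\ell(\wa u(b))$, with $b$ an arrow of $\wa H$ and $\ell$ a linear functional, span a unital *-algebra separating the points of $\ud$. So they span a dense subspace of $C(\ud)$. Averaging over right translations by $G$, we see that those with $b$ in $\wa G$ span a dense subspace of $C(\ud/G)$. Hence they separate $uG$ from $G$ when $u\notin G$.
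\end{proof}

\begin{thm}\label{thm_dual}
There is a closed group $G\subseteq\sud$ with $\wa\rho\simeq\wa G$. If $\wa\rho\simeq\wa{G'}$ for a closed group $G'\subseteq\mathbb U(d')$, then $d'=d$ and $G'$ is conjugate to $G$ in $\ud$. Every functor $\wa G\to\wa G$ has the form $\wa q$ for a unique $q\in QG$.
\end{thm}

\begin{proof}
Let $Y$ be the set of functors $\wa\rho\to\wa H$. It is non-empty by Prop.\ref{prop_ex}, it is compact for pointwise convergence, and $\ud$ acts on it continuously by $F\mapsto\wa uF$.

If $F\in Y$, then $S:=F(V)$ is a unit vector in $\wedge^dH$. The state $b\mapsto S^*(b\otimes1_{d-1})S$ of $(H,H)$ is $\ud$-invariant, so it equals $d^{-1}\Tr$. By (\ref{eq_tau}), $F$ therefore commutes with $\tau$. By Lemma \ref{lem_tr}(4), $F$ is injective. In particular, the spaces $(\rhors)$ are finite-dimensional.

We claim that
\begin{quote}
$(*)$ every continuous, $\ud$-equivariant map $f:Y\to(\hrs)$ has the form $F\mapsto F(t)$ for some $t\in(\rhors)$.
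\end{quote}
The functions $F\mapsto\ell(F(t))$, with $t$ any arrow and $\ell$ a linear functional, separate the points of $Y$. Their span is a unital *-algebra, since each $F$ preserves $\otimes$ and $*$. By the Stone-Weierstrass theorem, $f$ is a uniform limit of sums of maps $F\mapsto L(F(t))$, where $t\in(\rho^m,\rho^n)$ and $L:(H^m,H^n)\to(\hrs)$ is linear. Averaging over $\ud$, we may take each $L$ equivariant. Now, the formula
\[
L(b)=\tau^m\big(B(1_r\otimes b)\big)\ ,\quad B\in(H^{r+n},H^{s+m})\ ,
\]
defines an equivariant linear bijection between operators $B$ and linear maps $L$. Indeed, $B=b_1\otimes b_2$, with $b_1\in(\hrs)$ and $b_2\in(H^n,H^m)$, gives $L(b)=\Tr(b_2b)\,b_1$. So our $L$ comes from a $\ud$-invariant $B$, and
\[
L(F(t))=F\Big(\tau^m\big(j(B)(1_r\otimes t)\big)\Big)\ ,\quad F\in Y\ .
\]
Thus $f$ lies in the closure of the space of maps $F\mapsto F(t)$, $t\in(\rhors)$. This space is finite-dimensional, and $(*)$ follows.

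For $r=s=0$, $(*)$ says that invariant continuous functions on $Y$ are constant. So $Y$ is a single orbit. Fix $F\in Y$, with stabilizer $G$, so that $Y\simeq\ud/G$. Clearly $F$ takes values in $\wa G$. Conversely, each $b\in(\hrs)_G$ defines the continuous equivariant map $\wa uF\mapsto\wa u(b)$, so $b=F(t)$ for some $t$, by $(*)$. Hence $F:\wa\rho\to\wa G$ is an isomorphism. Since $G$ fixes $F(V)\in\wedge^dH$, we have $G\subseteq\sud$.

Let $F':\wa\rho\to\wa{G'}$ be an isomorphism. Then $F'(V)$ spans $\wedge^d\bC^{d'}$ by (\ref{eq_sp}), so $d'=d$. Thus $F'=\wa uF$ for some $u\in\ud$. The groups $G'$ and $uGu^*$ then have the same invariant arrows, and they coincide by Lemma \ref{lem_gal}.

Finally, let $\alpha:\wa G\to\wa G$ be a functor. Then $\alpha F=\wa uF$ for some $u$, so $\alpha$ is the restriction of $\wa u$. Being injective on finite-dimensional spaces, $\alpha$ is onto. So $uGu^*=G$ by Lemma \ref{lem_gal}. The same lemma shows that $u$ is unique modulo $G$.
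\end{proof}

\section{Bundles of tensor \sC categories.}\label{sec_b}

Let $\mT$ be a symmetric tensor \sC category, and write $(\iota,\iota)=C(X)$ with $X$ compact Hausdorff. Since $\eps(\alpha,\iota)=1_\alpha$, naturality gives $f\otimes t=t\otimes f$ for every $f\in C(X)$ and every arrow $t$. We denote this arrow by $ft$.

For a closed set $W\subseteq X$, the closed spans of the arrows $ft$, with $f$ vanishing on $W$, form a self-adjoint ideal for composition and tensor product. The quotient $\mT_W$ is a symmetric tensor \sC category, the {\em restriction} to $W$. For $W=\{x\}$ we obtain the {\em fibre} at $x$, and we denote by $t_x$ the image of $t$ in it. We call $\mT$ a {\em continuous bundle} if $x\mapsto\|t_x\|$ is continuous for every arrow $t$.

\subsection{Continuity.}

A {\em conjugate} of $\alpha$ is an object $\bar\alpha$ with arrows $R\in(\iota,\bar\alpha\alpha)$, $\bar R\in(\iota,\alpha\bar\alpha)$ such that $(\bar R^*\otimes1_\alpha)(1_\alpha\otimes R)=1_\alpha$ and $(R^*\otimes1_{\bar\alpha})(1_{\bar\alpha}\otimes\bar R)=1_{\bar\alpha}$.

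A {\em twisted special object} is a triple $(\rho,d,\mV)$, where $\mV\subseteq(\iota,\rho^d)$ is a closed $C(X)$-submodule such that $\mV\mV^*$ spans $C(X)P_d$ and
\[
(V^*\otimes1_\rho)(1_\rho\otimes V')=(-1)^{d-1}d^{-1}(V^*V')\,1_\rho\ ,\quad V,V'\in\mV\ .
\]
The module $\mV$ is taken to be full: for each $x$ there is $V\in\mV$ with $(V^*V)(x)\neq0$. An object $\alpha$ is {\em dominated} by $\rho$ if $1_\alpha=\sum_iS_i^*S_i$ for finitely many partial isometries $S_i\in(\alpha,\rho^{n_i})$.

\begin{rem}\label{rem_full}
Fullness is also used in \cite{Vas07}, where $\mV$ is identified with the module of sections of a line bundle over $X$. We include it in the definition because the other conditions allow $\mV=0$ when $P_d=0$.
\end{rem}

\begin{thm}\label{thm_cont}
Suppose that each object of $\mT$ has a conjugate or is dominated by a twisted special object. Then $\mT$ is a continuous bundle.
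\end{thm}

\begin{proof}
If $\|t_x\|<c$, then $t$ is at distance less than $c$ from a finite sum $\sum f_it_i$, with all $f_i$ vanishing near $x$. So the set $\{x:\|t_x\|<c\}$ is open. Put $U(t):=\{x:t_x\neq0\}$. For $c\geq0$, functional calculus gives
\[
\{x:\|t_x\|>c\}=U\big((t^*t-c^2)_+\big)\ .
\]
It therefore suffices to show that $U(t)$ is open for every $t\in(\alpha,\beta)$. Note that composing or tensoring $t$ with another arrow can only shrink $U(t)$.

If $\alpha=\iota$, then $U(t)$ is the set where the continuous function $t^*t$ is non-zero. If $\alpha$ has a conjugate, put $v:=(t\otimes1_{\bar\alpha})\bar R$. This arrow has source $\iota$, and $t=(1_\beta\otimes R^*)(v\otimes1_\alpha)$, so $U(t)=U(v)$ is open.

Let now $(\rho,d,\mV)$ be twisted special and $\alpha=\rho^{r+1}$. For $V\in\mV$, the arrow $t^V:=(t\otimes1_{d-1})(1_r\otimes V)$ has source $\rho^r$. As in (\ref{eq_bend}),
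\[
(1_\beta\otimes V^*)(t^V\otimes1_1)=(-1)^{d-1}d^{-1}(V^*V)\,t\ .
\]
By fullness, $U(t)=\bigcup_VU(t^V)$, and this set is open by induction on $r$. Finally, if $\alpha$ is dominated by $\rho$, then $U(t)=\bigcup_iU(tS_i^*)$ is open.
\end{proof}

\subsection{Local triviality.}

Given $\wa\rho_\bullet$ with $(\iota_\bullet,\iota_\bullet)=\bC$ and a compact Hausdorff space $W$, the {\em constant bundle} $W\wa\rho_\bullet$ has as arrows the continuous maps $W\to(\rho_\bullet^r,\rho_\bullet^s)$. A category $\wa\rho$ with $(\iota,\iota)=C(X)$ is {\em locally trivial with fibre} $\wa\rho_\bullet$ if each point of $X$ has a closed neighborhood $W$ with a $C(W)$-linear isomorphism $\wa\rho_W\simeq W\wa\rho_\bullet$, called a {\em chart}. We denote by $\sym(X,\wa\rho_\bullet)$ the set of such categories up to $C(X)$-linear isomorphism. When $\rho_\bullet$ is a special object, $\wa\rho$ is called a {\em special category}.

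We identify $H^1(X,QG)$ with the set of isomorphism classes of principal $QG$-bundles over $X$ (\cite{Hus}), and let $QG$ act on the left.

\begin{prop}\label{prop_cl}
Let $G$ be as in Thm.\ref{thm_dual}. For $\wa\rho$ locally trivial with fibre $\wa G$, let $P(\wa\rho)$ be the space of functors $\wa\rho\to\wa G$, with the topology of pointwise convergence. Then $P(\wa\rho)$ is a principal $QG$-bundle over $X$, and $P$ induces a bijection $\sym(X,\wa G)\to H^1(X,QG)$.
\end{prop}

\begin{proof}
The group $QG$ acts by $F\mapsto\wa qF$. Each $F\in P(\wa\rho)$ restricts on $C(X)$ to evaluation at a point $x$, which depends continuously on $F$. Since $F(ft)=f(x)F(t)$, the part of $P(\wa\rho)$ over a closed set $W$ is $P(\wa\rho_W)$.

The arrows of $W\wa G$ are $C(W)$-linear combinations of constant ones. So, by Thm.\ref{thm_dual}, every functor $W\wa G\to\wa G$ is $t\mapsto\wa q(t(x))$ for a unique pair $(x,q)$. This gives an equivariant continuous bijection $W\times QG\to P(W\wa G)$, which is a homeomorphism by compactness. Thus each chart trivializes $P(\wa\rho)$, and $P(\wa\rho)$ is a principal bundle.

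Conversely, given a principal $QG$-bundle $Q\to X$, let $\Gamma(Q)$ be the category whose arrows are the continuous equivariant maps $Q\to(\hrs)_G$, with pointwise operations and constant symmetry $\theta$. These arrows are the sections of vector bundles over $X$, so $\Gamma(Q)_W=\Gamma(Q|_W)$ by the Tietze theorem. If $Q|_W$ is trivial, this is $W\wa G$. Hence $\Gamma(Q)$ is locally trivial with fibre $\wa G$.

Both $P$ and $\Gamma$ respect isomorphisms. Evaluation gives a morphism of principal bundles $Q\to P(\Gamma(Q))$ over $X$, and every such morphism is an isomorphism. Evaluation also gives a $C(X)$-linear functor
\[
e:\wa\rho\to\Gamma(P(\wa\rho))\ ,\quad e(t)(F):=F(t)\ ,
\]
which in each chart is the identity of $W\wa G$. Choose finitely many charts $W_i$ and a partition of unity $\{\lambda_i\}$ with $\lambda_i$ supported in $W_i$. If $e(t)=0$, then $t$ restricts to zero on each $W_i$, so $t=\sum\lambda_it=0$. If $t'$ is an arrow of $\Gamma(P(\wa\rho))$, choose $t_i$ with $e(t_i)=t'$ over $W_i$; then $t'=e(\sum\lambda_it_i)$. Thus $e$ is an isomorphism.
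\end{proof}

\subsection{$\mO_G$-bundles and the classification.}

We recall the definition of the algebra $\mO_\rho$ (\cite[\S4]{DR89}). Let $\mO_\rho^k$ be the Banach space inductive limit of the spaces $(\rho^r,\rho^{r+k})$ under $t\mapsto t\otimes1_1$. Then $\mO_\rho$ is the completion of the *-algebra $\bigoplus_k\mO_\rho^k$ in the unique \sC norm for which the circle action, given by $z^k$ on $\mO_\rho^k$, is isometric. It has the endomorphism $\rho_*(t):=1_1\otimes t$. The object $\rho$ is {\em amenable} if, for all $r,s$, the space $(\rhors)$ coincides with
\[
(\rho_*^r,\rho_*^s):=\{t\in\mO_\rho:\ t\rho_*^r(a)=\rho_*^s(a)t\ ,\ a\in\mO_\rho\}\ .
\]
The inclusion $(\rhors)\subseteq(\rho_*^r,\rho_*^s)$ always holds: when $t$ and $a$ are arrows, both products equal $t\otimes a$.

For $\wa H$ we obtain the Cuntz algebra $\mO_d$ (\cite{Cun77}). It is generated by isometries $\psi_1,\ldots,\psi_d$ with $\sum\psi_i\psi_i^*=1$, and its endomorphism is $\sigma(a)=\sum\psi_ia\psi_i^*$. The space $(\hrs)$ is spanned by the elements $\psi_I\psi_J^*$, where $I,J$ are words of lengths $s,r$. The action of $\ud$ extends continuously to $\mO_d$. We denote by $\mO_G$ the closed span of the spaces $(\hrs)_G$. It is fixed pointwise by $G$, so $QG$ acts on it.

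The next lemma goes back to \cite[\S3]{DR87}; we include a proof.

\begin{lem}\label{lem_od}
Let $d\geq2$ and $t\in\mO_d$. If $t\sigma^r(\theta(p))=\sigma^s(\theta(p))t$ for all permutations $p$, then $t\in(\hrs)$.
\end{lem}

\begin{proof}
We have $t=\sum\psi_I(\psi_I^*t\psi_J)\psi_J^*$, and each $c=\psi_I^*t\psi_J$ commutes with all $\theta(p)$. We must show that $c$ is a scalar. The Fourier components of $c$ for the circle action also commute with all $\theta(p)$. Taking adjoints if necessary, we may thus assume that $c$ has degree $k\geq0$. Given $\delta>0$, choose $b\in(H^n,H^{n+k})$ with $\|c-b\|\leq\delta$. Then $\|[b,\theta(p)]\|\leq2\delta$ for every $p$.

Let $k>0$, and write $\theta:=\theta(1,1)$. Then
\[
[b,1_{n+k}\otimes\theta]=b\otimes(1_k\otimes\theta-\theta\otimes1_k)\ .
\]
The last factor does not depend on $\delta$, and it is non-zero since $d\geq2$. So $\|b\|\to0$ as $\delta\to0$, and $c=0$.

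Let $k=0$. Since $\theta(n,n)\,b\,\theta(n,n)=\sigma^n(b)$, we have $\|\sigma^n(b)-b\|\leq2\delta$. Compressing by the isometry $w:=\psi_1^n$ gives $\|b-w^*bw\|\leq2\delta$, and $w^*bw$ is a scalar. As $\delta$ is arbitrary, $c$ is a scalar.
\end{proof}

\begin{thm}\label{thm_main}
Let $\wa\rho$ be a special category over $X$, whose fibre is generated by the special object $(\rho_\bullet,d,V)$. Then:
\begin{enumerate}
\item $\wa\rho_\bullet\simeq\wa G$ for a compact Lie group $G\subseteq\sud$, unique up to conjugation in $\ud$, and hence up to isomorphism;
\item there is a bijection $\sym(X,\wa\rho_\bullet)\simeq H^1(X,QG)$, which sends the constant bundle to the trivial class;
\item $\mO_\rho$ is a locally trivial bundle of \sC algebras with fibre $\mO_G$;
\item $\rho$ is amenable, provided $d\geq2$.
\end{enumerate}
\end{thm}

\begin{proof}
Point 1 is Thm.\ref{thm_dual}, since closed subgroups of $\ud$ are Lie groups. Point 2 is Prop.\ref{prop_cl}, whose proof also allows us to assume $\wa\rho=\Gamma(Q)$ for a principal $QG$-bundle $Q$.

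Let $\mA$ be the \sC algebra of continuous equivariant maps $Q\to\mO_G$. It is a locally trivial bundle, equal to $C(W,\mO_G)$ over any closed $W$ on which $Q$ is trivial. The arrows of $\Gamma(Q)$ lie isometrically in $\mA$, with $t$ and $t\otimes1_1$ identified. Their span is dense, since this is so over each such $W$ and we can use a partition of unity. The pointwise circle action on $\mA$ is isometric, and multiplies $\mO_\rho^k$ by $z^k$. Hence $\bigoplus_k\mO_\rho^k$ embeds densely in $\mA$, and $\mO_\rho=\mA$ by the definition of $\mO_\rho$. This proves point 3. Under this identification, $\rho_*$ acts pointwise as $\sigma$.

Finally, let $d\geq2$ and $t\in(\rho_*^r,\rho_*^s)$. The constant maps $\theta(p)$ belong to $\mA$. So, by Lemma \ref{lem_od}, every value of $t$ lies in $(\hrs)\cap\mO_G=(\hrs)_G$. This means that $t$ is an arrow of $\Gamma(Q)$, that is, $t\in(\rhors)$.
\end{proof}

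\begin{rem}\label{rem_d1}
The condition $d\geq2$ is implicit in the use of Cuntz algebras in \cite{Vas07}, and point 4 is false without it. Indeed, for $d=1$ and $X$ a point we have $\mO_\rho=C(\bT)$ and $\rho_*={\rm id}$, so that $(\rho_*^0,\rho_*^0)=C(\bT)$ while $(\iota,\iota)=\bC$. Points 1--3 hold for every $d\geq1$, with $\mO_1=C(\bT)$.
\end{rem}

\section{Outlooks.}

The proof of Prop.\ref{prop_ex} uses $V$ only through Lemma \ref{lem_tr}. It therefore embeds into $\wa H$ any category $\wa\rho$ with simple identity that carries a partial trace with those properties. The embedding is obtained one fibre at a time, and in general the choices cannot be assembled into an embedding into vector bundles over $X$. The obstruction to doing so is studied in \cite{Vas08}.

\end{document}
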